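\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tp}{\mathrm{top}}

\title{A sofic shift with no characteristic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 37B51, 37A35}
\keywords{sofic shift, shift of finite type, automorphism group, characteristic measure}

\begin{document}

\begin{abstract}
A probability measure on a subshift is characteristic if every automorphism preserves it. In one dimension, every sofic shift has such a measure. We show that this fails in dimension two, by constructing a nonempty sofic $\Z^2$-shift of entropy zero that is conjugate to the disjoint union of two copies of itself. Its local rules force many copies of a word to agree by means of a convexity argument, rather than by comparing them. We also show that no $\Z^2$-shift of finite type splits in this way, and that a $\Z^2$-shift of finite type has a characteristic measure whenever the entropies of its strips have a bounded boundary term.
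\end{abstract}

\maketitle

\section{Introduction}
Let $\A$ be a finite alphabet and let $X\subseteq\A^{\Z^d}$ be a subshift. Since $\Z^d$ is amenable, $X$ carries a shift invariant probability measure. The group $\Aut(X)$ of homeomorphisms commuting with the shifts is often not amenable, and it is much less clear whether it preserves a measure. Frisch and Tamuz~\cite{FT} call an $\Aut(X)$-invariant Borel probability measure {\em characteristic}. They ask whether one always exists when $d=1$, and they remark that they know of no subshift, over any countable group, that lacks one. The literature provides a characteristic measure in the following situations:
\begin{enumerate}
\item $\Aut(X)$ is amenable, or $X$ has a finite orbit, or $X$ has only finitely many ergodic measures of maximal entropy.
\item The number of patterns on a ball of radius $n$ is $e^{o(n)}$; see~\cite{FT}. For $d=1$, this is the case of entropy zero.
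\item $d=1$ and $X$ is language stable, by a theorem of Cyr and Kra~\cite{CK}. Further classes that are well approximated by shifts of finite type are treated in~\cite{CKP,CCKP}.
\end{enumerate}
In particular, one dimensional shifts of finite type and their factors, the sofic shifts, have characteristic measures, even of maximal entropy~\cite{CK,CKP}. In the other direction, Frisch, Seward, and Zucker~\cite{FSZ} construct minimal flows with no characteristic measure, working over an infinite alphabet.

In dimension two, a shift of finite type need not have periodic points~\cite{Berger}, and the arguments above no longer apply. Our main result is that the conclusion itself fails for sofic shifts.

\begin{theorem}\label{thm:main}
There is a nonempty sofic $\Z^2$-shift $Y$ of entropy zero that is the disjoint union of two subshifts, each conjugate to $Y$. This shift has no characteristic measure.
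\end{theorem}

We explain where the difficulty lies. Iterating the splitting assigns to each point of $Y$ an infinite binary word. The word does not change when the point is translated, and its first $n$ letters can be read in every square of side $Cn$. To make $Y$ sofic, local rules must force all these copies to agree. One could join the copies of the $n^{th}$ letter by wires, but those wires have density of order $1/n$, and the harmonic series diverges. Soficity theorems such as those of Westrick~\cite{Westrick} and Destombes~\cite{Destombes} do not apply, as they concern patterns carrying a sublinear amount of information (see~\cite{CGPV} for recent work with the same fixed point method). For shifts of finite type the obstacle cannot be overcome:

\begin{theorem}\label{thm:no-splitting}
Let $X$ be a nonempty $\Z^2$-shift of finite type, let $\theta\colon X\to X$ be a block code, and let $\delta$ be a continuous, shift invariant map from $X$ to a finite set. Then the one-sided shift $\{(\delta(\theta^nx))_{n\geq0}\colon x\in X\}$ has entropy zero. In particular, $X$ is not the disjoint union of two subshifts conjugate to $X$.
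\end{theorem}

The entropy bound behind this theorem also produces characteristic measures. For a nearest neighbor shift of finite type, let $h_a$ be the entropy per row of the locally admissible vertical strips of width $a$.

\begin{theorem}\label{thm:strips}
Let $X$ be a nonempty nearest neighbor $\Z^2$-shift of finite type with
$$
\liminf_{a\to\infty}\bigl(h_a-a\,h_{\tp}(X)\bigr)<\infty.
$$
Then $X$ has a characteristic measure that is a measure of maximal entropy.
\end{theorem}

For example, this covers the space-time shift of any one dimensional cellular automaton. There a locally admissible rectangle is determined by a bounded neighborhood of its boundary, and so $h_a$ is bounded.

The example in Theorem~\ref{thm:main} never compares two copies of a letter. We cut each copy of the word into blocks, read each block as an integer $R$, and add $(R,R^2)$ to accumulators that run across the plane. If many integers have mean $R^*$ and mean square $(R^*)^2$, then all of them equal $R^*$. So it is enough to inspect the accumulators along very sparse frames. This use of convexity is that of Behrend~\cite{Behrend}, whose construction was brought into communication complexity by Chandra, Furst, and Lipton~\cite{CFL}. All scales share a bounded number of accumulators, and this is what avoids the divergent series. Comparable scales are separated by summing in two different directions. Distant scales do not interfere, because the smaller one works with whatever it finds in the accumulators and later restores it, as in catalytic computation~\cite{BCKLS}.

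We prove Theorems~\ref{thm:no-splitting} and~\ref{thm:strips} in Section~\ref{sec:sft}. Section~\ref{sec:criterion} turns the convexity argument into a criterion for soficity, and Section~\ref{sec:example} builds $Y$. In Section~\ref{sec:application} we deduce that Thompson's group $V$ acts on $Y$ and that this action lifts to no cover of finite type. Our results do not settle the general case of finite type:

\begin{question}
Does every nonempty $\Z^2$-shift of finite type have a characteristic measure?
\end{question}

\section{Preliminaries and Notation}

\subsection{Symbolic systems}
A {\em subshift} is a closed, translation invariant subset of $\A^{\Z^2}$. It is a {\em shift of finite type} (SFT) if it is defined by finitely many forbidden patterns, and a pattern that contains none of them is {\em locally admissible}. Every SFT is conjugate to a {\em nearest neighbor} SFT, whose forbidden patterns occupy two adjacent sites. A continuous equivariant map between subshifts is a {\em block code}: it is given by a local rule of some range $R$. A subshift is {\em sofic} if it is the image of an SFT under a block code. Sofic shifts are closed under products, under imposing finitely many further local rules, and under erasing layers. We write $Q_r=[-r,r]^2$.

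\subsection{Entropy}
We write $H$ for Shannon entropy and $I$ for mutual information. The entropy of a shift invariant measure is an affine, upper semi-continuous function of the measure, and it equals the conditional entropy of one site given its lexicographic past. The measures of maximal entropy form a nonempty, compact, convex set that is preserved by $\Aut(X)$.

\subsection{Computable labels on lines}
Let $\Z_2$ be the ring of $2$-adic integers, with valuation $v$, and let $\CZ=\{0,1\}^{\N}$. Elements of both spaces are given to algorithms as streams of digits. A one dimensional subshift is {\em effective} if it has a computably enumerable list of forbidden words. We use the following theorem.

\begin{theorem}[{Aubrun and Sablik~\cite{AS}; Durand, Romashchenko, and Shen~\cite[Theorem 10]{DRS}}]\label{thm:simulation}
If $\Sigma$ is an effective $\Z$-subshift, then the configurations $(x,y)\mapsto s_x$ with $s\in\Sigma$ form a sofic $\Z^2$-shift.
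\end{theorem}

A {\em labeling} consists of one of the linear forms $\ell(x,y)=x$, $y$, or $x-y$, a computable map $c\colon\CZ\to\Z_2$, and a computable function $u(z,n)$ with finitely many values, defined for all $(z,n)\in\CZ\times\Z_2$ with $n\neq c(z)$. Fix finitely many labelings. For $z\in\CZ$ and $p\in\Z_2^2$, a {\em $(z,p)$-background} is a configuration with one layer for each labeling. That layer is constant on the level lines of $\ell$, and its value at $\xi\in\Z^2$ is $u(z,\ell(\xi-p))$ whenever this is defined. There is at most one remaining line, the {\em exceptional line} of the labeling, and its value is arbitrary.

\begin{lemma}\label{lem:labels}
The set of all backgrounds, as $z$ and $p$ vary, is a sofic shift.
\end{lemma}
\begin{proof}
For each of the three forms add the auxiliary labeling $u(z,n)=(v(n)\bmod3,\ z_{v(n)})$, with $c=0$. Fix a form and consider the sequences that agree, for some $(z,t)\in\CZ\times\Z_2$, with all of its labelings $n\mapsto u(z,n-t)$ wherever they are defined. Disagreement with a given $(z,t)$ is semidecidable, so by compactness these sequences form an effective subshift. By Theorem~\ref{thm:simulation} and a linear change of coordinates, we obtain three sofic shifts. In their product, impose the rule that at every site at least two of the three auxiliary labels are equal.

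Suppose the three layers come from $(z^1,t_1)$, $(z^2,t_2)$, and $(z^3,t_3)$. If $t_1-t_2-t_3$ has finite valuation $e$, choose a site with $v(x-t_1)=e+1$ and $v(y-t_2)=e+2$. Then $v(x-y-t_3)=e$ and the rule fails. Thus $t_3=t_1-t_2$. For each $e$ there are then sites where the three valuations are $(e,e,e+1)$ and $(e,e+1,e)$, and the rule gives $z^1_e=z^2_e=z^3_e$. So we have a background with $p=(t_1,t_2)$.

Conversely, two of $v(m)$, $v(n)$, $v(m-n)$ are always equal. So every background satisfies the rule if we give the three auxiliary exceptional lines the same value. Finally, erase the auxiliary layers.
\end{proof}

\section{Shifts of finite type}\label{sec:sft}

\subsection{A row carries little invariant information}
Let $E_a=[1,a]\times\{0\}$.

\begin{lemma}\label{lem:row}
Let $x$ be a random configuration with shift invariant law $\mu$. There is a function $\varepsilon(a)=o(a)$, depending only on $\mu$, with the following property. If $\zeta$ takes finitely many values and the conditional laws of $x$ given $\zeta$ are shift invariant, then $I(\zeta;x|_{E_a})\leq\varepsilon(a)$.
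\end{lemma}
\begin{proof}
Let $\eta$ be the entropy of the one dimensional process formed by a row of $x$, and set $\varepsilon(a)=H(x|_{E_a})-a\eta$. Under each conditional law, the entropy of $x|_{E_a}$ is at least $a$ times the entropy of the row process. Entropy is affine, so averaging gives $H(x|_{E_a}\mid\zeta)\geq a\eta$.
\end{proof}

\subsection{A shift of finite type does not split}
\begin{proof}[Proof of Theorem~\ref{thm:no-splitting}]
We may assume that $X$ is nearest neighbor. Let $R$ be a range for both $\theta$ and $\delta$. By compactness, there is $R'>R$ such that any locally admissible pattern on $Q_{R'}$ agrees on $Q_{R+1}$ with a point of $X$. Hence, given a locally admissible pattern on $Q_{m+R'}$, the local rule of $\theta$ produces a locally admissible pattern on $Q_m$, and the local rule of $\delta$ returns the same value at all sites of $Q_m$.

Suppose $x,x'\in X$ agree on $[-2nR',2nR']\times\{0\}$. Let $u$ be the pattern on $Q_{2nR'}$ equal to $x$ above the axis and to $x'$ below it. It is locally admissible. For $i<n$, the rule of $\delta$ applied to $\theta^iu$ therefore returns the same value at $(0,nR')$ and at $(0,-nR')$. These values are $\delta(\theta^ix)$ and $\delta(\theta^ix')$. Thus a row segment of length $4nR'+1$ determines $\zeta_n(x)=(\delta(\theta^ix))_{i<n}$.

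If the one-sided shift in the statement has positive entropy, it has an invariant measure of entropy $c>0$. Lift this measure to $X$. Since the maps $\zeta_n$ are continuous and shift invariant, averaging lets us take the lift to be shift invariant. Lemma~\ref{lem:row} then gives $cn\leq H(\zeta_n)\leq\varepsilon(4nR'+1)=o(n)$, a contradiction.

For the last statement, if $X=X_0\sqcup X_1$ with conjugacies $X_b\to X$, let $\theta$ be their union and let $\delta=b$ on $X_b$. Then every binary sequence occurs.
\end{proof}

\subsection{Bounded boundary entropy gives a characteristic measure}
We use the linear growth of information along a random walk, in the manner of the entropy theory of boundaries~\cite{KV}.

\begin{proof}[Proof of Theorem~\ref{thm:strips}]
By compactness, it suffices to find a measure of maximal entropy that is invariant under a given finite, nonempty set $S\subseteq\Aut(X)$. By averaging, there is a measure of maximal entropy with $\mu=\frac1{|S|}\sum_{s\in S}s_*\mu$. Suppose that $\mu$ is not $S$-invariant.

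Let $g_1,g_2,\dots$ be independent and uniform in $S$, and write $\CG_n=(g_1,\dots,g_n)$. The equation for $\mu$ allows us to choose a random point $x$ whose conditional law given $\CG_n$ is $(g_1\cdots g_n)_*\mu$ for every $n$. All these laws have maximal entropy. Put $x_n=(g_1\cdots g_n)^{-1}x$. The pair $(x_n,g_{n+1})$ is independent of $\CG_n$ and has the law of $(x,g_1)$. As $\mu$ is not invariant, $c=I(g_1;x|_{Q_r})$ is positive for some $r$. If $R$ is a range for the inverses of the elements of $S$, then $\CG_n$ and $x|_{Q_{r+nR}}$ determine $x_n|_{Q_r}$. Set $K=4(r+R)+1$. By the chain rule and shift invariance,
\begin{equation}\label{eq:growth}
I(\CG_{2n};x|_\Lambda\mid\CG_n)\geq cn\quad\text{whenever $\Lambda$ contains a square of side $Kn$.}
\end{equation}

Fix $a$ and define
$$
F_n(t)=H\bigl(x|_{[1,a]\times[1,t]}\bigm| x|_{E_a},\CG_n\bigr),\qquad f(n)=\frac{F_n(Kn)}{Kn}.
$$
The function $F_n$ is subadditive. Revealing sites in lexicographic order gives $F_n(t)\geq at\,h_{\tp}(X)$. Also $F_n(1)\leq h_a$, because it is an average of entropies of Markov measures on the strip of width $a$. Therefore
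\begin{equation}\label{eq:range}
a\,h_{\tp}(X)\leq f(n)\leq h_a.
\end{equation}
If $Kn\leq a$, then~\eqref{eq:growth} and Lemma~\ref{lem:row} give
$$
F_n(Kn)-F_{2n}(Kn)=I\bigl(\CG_{2n};x|_{[1,a]\times[0,Kn]}\mid\CG_n\bigr)-I\bigl(\CG_{2n};x|_{E_a}\mid\CG_n\bigr)\geq cn-\varepsilon(a).
$$
Using subadditivity, we get $f(2n)\leq f(n)-c/(2K)$ whenever $2\varepsilon(a)/c\leq n\leq a/K$. The number of powers of two in this range tends to infinity with $a$. By~\eqref{eq:range}, so does $h_a-a\,h_{\tp}(X)$, contrary to the hypothesis.
\end{proof}

\section{A criterion for soficity}\label{sec:criterion}

\subsection{Defining column families}
Set
$$
d_k=2^{64^k},\qquad j_k=\log_2d_{k+1},\qquad J_k=\{j_k,j_k+1,\dots,j_{k+1}\},
$$
so that $d_{k+1}=d_k^{64}$. We only use $k\geq k_0$, where $k_0$ is an absolute constant large enough for the estimates below.

Let $\CK$ be the set of $k\geq k_0$ in one residue class modulo $6$. Let $(a_k,b_k)_{k\in\CK}$ be a computable sequence of pairs of integers such that
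\begin{equation}\label{eq:offsets}
d_{k-3}\mid a_k,\qquad d_{k-3}\mid b_k,\qquad 0<a_k<d_{k-1},\qquad d_{k-1}\nmid b_k,\qquad d_{k-1}\nmid a_k-b_k.
\end{equation}
For $k\in\CK$, $j\in J_k$, and $0\leq i<d_k$, the columns of {\em type $(k,j,i)$} are those with
$$
x\equiv2^j+(i+1)d_k^4+a_k\pmod{2^{j+1}}.
$$
We call $k$ the {\em class}, $j$ the {\em level}, and $i$ the {\em channel}. No column has two types. Indeed, columns of class $k$ are nonzero modulo $d_{k-1}$, while those of higher class are zero modulo $d_{k+3}$. Within class $k$, the residue modulo $d_{k+1}$ determines $i$, and then $x$ determines $j$.

\begin{definition}\label{def:family}
A {\em column family} assigns to each $z\in\CZ$ a set $S(z)=\bigcup S_{k,j,i}(z)\subseteq\Z^2$, where $S_{k,j,i}(z)$ lies in the columns of type $(k,j,i)$ and
\begin{enumerate}
\item is invariant under $2^{j+2}\Z^2$ and is computable from $(k,j,i,z)$;
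\item lies in the rows $y\equiv\varphi_{k,j,i}\pmod{d_k}$, for a computable integer $\varphi_{k,j,i}\equiv b_k\pmod{d_{k-1}}$.
\end{enumerate}
A {\em row family} is defined in the same way with the coordinates exchanged.
\end{definition}

At level $j$ there are $d_k$ channels, and each holds one bit per $d_k$ rows. So a family can repeat on the order of $2^j$ arbitrary bits with period $2^{j+2}$, at every level at once. Since the periods are powers of two, the translate $S(z)+p\subseteq\Z^2$ makes sense for any $p\in\Z_2^2$.

\begin{theorem}\label{thm:criterion}
Let $S_1,\dots,S_r$ be column or row families and let $c_1,\dots,c_r\colon\CZ\to\Z_2^2$ be computable. Let $Y(z,p)$ be the set of $r$-tuples of binary configurations whose $t^{th}$ member agrees with the indicator of $S_t(z)+p+c_t(z)$ at all sites other than $p+c_t(z)$. Then the union of the sets $Y(z,p)$, over $z\in\CZ$ and $p\in\Z_2^2$, is a sofic shift.
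\end{theorem}

The proof occupies the rest of this section. We start from $r$ unconstrained binary layers, called the {\em data}, and add labelings and further layers subject to local rules. By Lemma~\ref{lem:labels}, all labelings refer to one pair $(z,p)$. The families are otherwise handled independently, so we describe the construction for one column family $S$. We measure coordinates from its $2$-adic origin $p+c_t(z)$. Everything attached to the classes up to $k$ is periodic modulo $d_{k+3}$, so while discussing those classes we may take the origin to be an integer point.

\subsection{Marking the sites of each class}
Say that a column, a row, or a diagonal has {\em class $k$} if, respectively,
$$
x\equiv a_k,\qquad y\equiv b_k,\qquad x-y\equiv a_k-b_k\pmod{d_{k-1}}.
$$
The lines through the origin have class $\infty$. Marking the lines of finite class defines labelings whose exceptional lines pass through the origin.

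\begin{lemma}\label{lem:triple}
If the column, row, and diagonal through a site all have a class, then the three classes are equal.
\end{lemma}
\begin{proof}
Let $k$ be the least class, and assume it is finite. Modulo $d_{k-1}$, lines of higher class have residue $0$. So $x\in\{0,a_k\}$, $y\in\{0,b_k\}$, and $x-y\in\{0,a_k-b_k\}$, and not all three are $0$. As $a_k$, $b_k$, and $a_k-b_k$ are nonzero, the only solution is $x=a_k$, $y=b_k$.
\end{proof}

An {\em input site} is a site on a marked row, a marked diagonal, and a column marked as having a type. By the lemma, these are the crossings of columns of type $(k,j,i)$ with rows of class $k$, together with possibly the origin. We require the data to be $0$ at all other sites.

We add two machines, one for each of the $2$-adic integers
$$
\omega=0\qquad\text{and}\qquad\omega=\sum_{k\in\CK}d_{k+3}/2.
$$
Fix one of them. Its {\em work columns of class $k$} are given by $x\equiv\omega+a_k\pmod{d_{k-1}}$. Its {\em work sites} are the crossings of work columns with rows of the same class. Translating the marks by $(\omega,0)$ makes these locally recognizable, apart from a possible extra site at $(\omega,0)$. A {\em $k$-boundary} is a column $x\equiv\omega\pmod{d_{k+3}}$. By~\eqref{eq:offsets}, every work column of class greater than $k$ is a $k$-boundary, and so is the exceptional column $x=\omega$.

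\subsection{The machine}
We think of $x$ as time. Each site has an incoming and an outgoing state. A state consists of an input bit, a tape bit, either no head or a head with $48$ bits of memory, and two symbols from $\{0,1\}^{24}$, which form the {\em lanes} $A$ and $B$. The outgoing state at $(x,y)$ is the incoming state at $(x+1,y)$, except that the symbol of lane $B$ goes to $(x+1,y+2)$.

The outgoing state at a site equals the incoming one, with two exceptions. At an input site, the input bit is replaced by the data bit. In addition, every work column is labeled by one of finitely many {\em instructions}:
\begin{enumerate}
\item Do nothing.
\item Put a head on exactly those work sites of the column whose row is labeled {\em home}.
\item Move every head at a work site of the column to the next work site above, or to the next one below.
\item Shift one of the lanes up or down by one site, along the whole column.
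\item At each work site with a head, keep the head and the input bit, and require a specified relation between the incoming state, the outgoing state, and the row label.
\end{enumerate}
All of these are local rules; the third uses one auxiliary vertical signal.

Fix $k\in\CK$ and abbreviate
$$
d=d_k,\quad W=d_{k+1},\quad P=d_{k+3},\quad L=8\log_2d_{k+2},\quad N=dL,\quad M=2^{L/2},\quad q=2^{3L}.
$$
These are powers of two, with $N\mid W$ and $qMW\mid P$. The {\em cell} $(m,n)$ is the rectangle $[mW,(m+1)W)\times[nN,(n+1)N)$. It meets $N/d_{k-1}>L^3$ rows of class $k$, whose tape bits make up its {\em tape}. Label the lowest of these rows home, and label the first $L/2$ of them with the digits of $n\bmod M$. Note that $\omega\bmod W<d$, so a $k$-boundary can only occur among the first $d$ columns of a cell.

After instruction (2) there is one head for each $n$, and the heads move in step. A string of instructions thus runs the same nondeterministic program in all cells with a given $m$. With $O(N)$ instructions, the program can guess a bit, read an input bit or a digit of $n$, read a bit of the tape of the cell above, apply a Boolean gate to its tape, or require a bit to vanish. It may depend on $z$ and on $m\bmod P/W$ in any computable way. The resulting instructions form a labeling with exceptional column $x=\omega$.

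We next describe how the program uses the lanes, ignoring the instructions of other classes for the moment. Symbols travel along {\em threads}, indexed by $y$ in lane $A$ and by $y-2x$ in lane $B$. With the heads at home, a block of $2N+1$ instructions can shift a lane by some $s<N$, apply a relation at the middle instruction, and shift the lane back. In this way each head checks a guess for the symbol on one thread and replaces that symbol. The threads reached form a residue class modulo $N$, which we choose by choosing $s$.

Allot to channel $i$ the residues in $[iL,(i+1)L)$. In every cell and in both lanes, each residue is reached exactly once, on a timetable that does not depend on $m$. In one lane, the $24L$ bits of channel $i$ are read as four {\em registers} $(i,e)$, for $e\in\{0,1\}^2$, each holding an element of $(\Z/q\Z)^2$. The threads used by the cell $(m,n)$ depend only on $n$ in lane $A$. In lane $B$ they depend only on $n-\lambda m$, where $\lambda=2W/N$.

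\subsection{Adding the moments}
A cell $(m,n)$ has {\em level} $j\in J_k$ if $mW\equiv2^j\pmod{2^{j+1}}$; some cells have no level. A cell of level $j$ meets one column of type $(k,j,i)$ for each $i$. The program checks that the data on this column vanish outside the $L$ rows with $y\equiv\varphi_{k,j,i}\pmod d$, and reads the bits in those rows as an integer $0\leq R_i(m,n)<2^L$. Then, in both lanes, it adds
$$
\bigl(R_i(m,n),\ R_i(m,n)^2\bigr)
$$
to the register $(i,e(m,n))$, where
$$
e(m,n)=\bigl(\lfloor mW/2^{j+1}\rfloor,\ \lfloor nN/2^{j+1}\rfloor\bigr)\bmod2.
$$
All other registers are read and left unchanged.

Let $R_i^*(m,n)$ be the value of $R_i(m,n)$ when the data are the indicator of $S(z)$, and put $\rho_j=2^{j+2}/N$. Then $2\lambda\mid\rho_j\mid M$. By Definition~\ref{def:family}, the value of $R_i^*$ on cells of level $j$ depends only on $e(m,n)$ and $n\bmod\rho_j$.

Say that class $k$ is {\em transparent} if, across each strip strictly between consecutive $k$-boundaries, the lanes emerge as they would if there were no instructions. Suppose this holds for the lower classes. Then those classes have no net effect between one work column of class $k$ and the next. Fix a register, let $A(m,n)$ and $B(m,n)$ be the values that the cell $(m,n)$ finds in it in the two lanes, and let $f(m,n)$ be the amount that the cell adds. Unless the cells with index $m+1$ meet a $k$-boundary, we have
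\begin{equation}\label{eq:lanes}
A(m+1,n)=A(m,n)+f(m,n),\qquad B(m+1,n+\lambda)=B(m,n)+f(m,n).
\end{equation}

\subsection{Testing the sums}
A {\em test} is a tuple $c=(j,i,e_1,s)$ with $j\in J_k$, $0\leq i<d$, $e_1\in\{0,1\}$, and $0\leq s<\rho_j$. It concerns the register $(i,e)$ with $e=(e_1,\lfloor2s/\rho_j\rfloor)$. Let $n_c$ be $s$ plus $d_{k+2}$ times the binary code of $(j,i,e_1)$, and let $m_c=2n_c+1$. Then $m_c<M$ and $n_c\equiv s\pmod{\rho_j}$, and different tests have different values of $n_c$. The {\em frame} of $c$ consists of the cells with $m\equiv m_c$ or $n\equiv n_c\pmod M$. Its {\em boxes} are the sets
$$
\mathcal B=[m_0,m_1)\times[n_0,n_1),\qquad m_1=m_0+M,\quad n_1=n_0+M,
$$
with $(m_0,n_0)\equiv(m_c,n_c)\pmod M$. Using congruences modulo $\rho_j$, define
$$
\chi_A=\one[n\equiv s],\qquad\chi_B=\one[n-\lambda m\equiv s],\qquad U=\chi_BB,\qquad V=\chi_AA-\chi_BB.
$$

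\begin{lemma}\label{lem:flux}
If~\eqref{eq:lanes} holds at every cell of the box $\mathcal B$, then
$$
\sum_{\mathcal B}(\chi_A-\chi_B)f=\sum_{n_0\leq n<n_1}\bigl(V(m_1,n)-V(m_0,n)\bigr)+\sum_{m_0\leq m<m_1}\bigl(U(m,n_0)-U(m,n_1)\bigr).
$$
\end{lemma}
\begin{proof}
The sum of $\chi_Af$ telescopes along rows. The sum of $\chi_Bf$ telescopes along progressions with step $(1,\lambda)$. Where $\chi_B=1$ we have $n\equiv n_0\equiv n_1\pmod\lambda$. So such a progression enters $\mathcal B$ at $m=m_0$ or $n=n_0$, and its first cell after leaving has $m=m_1$ or $n=n_1$. At the four corners $\chi_B=0$, since $m_0$ and $m_1$ are odd and $2\lambda\mid\rho_j$. Collecting the end terms gives the formula.
\end{proof}

When the data are correct, $f$, $\chi_A$, and $\chi_B$ are $M$-periodic in both variables. The left side in Lemma~\ref{lem:flux} then has the same value $\kappa_c$ for all boxes, and $\kappa_c$ is computable from $z$. The program guesses a function $\psi$ from the frame to $(\Z/q\Z)^2$ and checks that
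\begin{equation}\label{eq:psi}
\begin{aligned}
\psi(m+1,n)-\psi(m,n)&=U(m,n)&&\text{if }n\equiv n_c,\\
\psi(m,n+1)-\psi(m,n)&=V(m,n)-\one[n\equiv n_c]\,\lfloor m/M\rfloor\,\kappa_c&&\text{if }m\equiv m_c,
\end{aligned}
\end{equation}
where the congruences are modulo $M$. The first equation is omitted when the cells with index $m+1$ meet a $k$-boundary. Under the hypothesis of Lemma~\ref{lem:flux}, the increments prescribed by~\eqref{eq:psi} sum to zero around $\mathcal B$ if and only if
\begin{equation}\label{eq:test}
\sum_{\mathcal B}(\chi_A-\chi_B)f=\kappa_c.
\end{equation}

We check that the program fits. A row of cells is a horizontal line of the frame of at most one test, which is read off from the digits of $n$. So the tape carries only one value of $\psi$ from cell to cell. A column of cells is a vertical line of at most one frame. Its values of $\psi$ are guessed, compared with those of the cell above, and compared with the carried value at the crossings. The constant $\lfloor m/M\rfloor\kappa_c$ depends only on $z$ and $m\bmod P/W$, and is written into the program.

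The program treats the channels in turn, each together with its tests, reusing the rest of the tape. One channel needs $O(L^2)$ gates and $2L$ exchanges with the lanes. This takes $O(L^2N)\leq d^2$ instructions, and hence at most $d^3$ columns. We place them between offsets $(i+1)d^4+d$ and $(i+2)d^4$ of the cell. In a cell that has a level, the input bits hold the data of channel $i$ throughout this range.

\subsection{The rules force the data}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Consider a configuration satisfying all the rules. We show by induction on $k\in\CK$ that the data of class $k$ are correct and that class $k$ is transparent in both machines. Assume this for the lower classes, so that~\eqref{eq:lanes} is available. Let $j\in J_k$, and assume by a second induction that $R_i=R_i^*$ on all cells of lower level.

Fix a channel $i$ and a cell of level $j$. Let $c$ be the test for which this cell has $e(m,n)=e$ and $n\equiv s\pmod{\rho_j}$, and let $\mathcal B$ be the box of $c$ containing the cell. The box and its frame have width $(M+1)W<P/4$, while the $k$-boundaries of the two machines are more than $P/4$ apart. So in one of the machines they meet no $k$-boundary, and there~\eqref{eq:test} holds. We compare its two sides cell by cell.
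\begin{itemize}
\item Cells with no level have $f=0$. Cells of level below $j$ contribute equally to both sides.
\item Cells of level above $j$ have $\lambda m\equiv0\pmod{\rho_j}$. So $\chi_A=\chi_B$ and they contribute nothing, whatever their data.
\item Cells of level $j$ have $\lambda m\equiv\rho_j/2$. If $\chi_B=1$, then $n\equiv s+\rho_j/2$, so $e(m,n)\neq e$ and $f=0$.
\end{itemize}
What remains are the cells of level $j$ in $\mathcal B$ with $n\equiv s$ and $e(m,n)=e$. These include the given cell, and $R_i^*$ takes a single value $R^*$ on them. Summing over these cells and writing $R=R_i(m,n)$, we get
$$
\sum(R-R^*)\equiv0,\qquad\sum\bigl(R^2-(R^*)^2\bigr)\equiv0\pmod q.
$$
There are at most $M^2=2^L$ terms, each smaller than $2^{2L}$ in absolute value, so both sums vanish in $\Z$. Therefore
$$
\sum(R-R^*)^2=\sum\bigl(R^2-(R^*)^2\bigr)-2R^*\sum(R-R^*)=0,
$$
and the given cell is correct. Thus all data of class $k$ are correct.

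It follows that, for every register, $f$ is $M$-periodic along rows and along progressions with step $(1,\lambda)$. Between consecutive $k$-boundaries a register is visited by $P/W$ cells, and $qM\mid P/W$. So the total added to it is zero. Every shift of a lane is undone, and hence class $k$ is transparent. This completes the induction. Since the data vanish outside the input sites, they agree with $S(z)$ away from the origin.

Conversely, suppose the data agree with $S(z)$ away from the origin. Choose the exceptional labels so that the origin, if it lies in $\Z^2$, is an input site, and so that the exceptional columns do nothing. The bit at the origin is then never used. Fix $k$, disable the instructions of all higher classes, and start a machine at a $k$-boundary with arbitrary lanes. If all guesses for the registers are made correctly, the lanes are determined on a half plane, independently of the functions $\psi$. As above, each class up to $k$ is transparent and satisfies~\eqref{eq:lanes}. Equation~\eqref{eq:test} holds by the definition of $\kappa_c$. The part of a frame between two consecutive boundaries of its class is a planar graph whose bounded faces are boxes. The prescribed increments sum to zero around each of them, and so $\psi$ exists. Now let $k\to\infty$ and let the starting column tend to $-\infty$. A limit point satisfies all the rules.

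Erasing everything except the data therefore yields exactly the union of the sets $Y(z,p)$.
\end{proof}

\section{The example}\label{sec:example}
We build a memory that accepts one new letter at each time step. The letter is written on a lattice of sites, and as it ages its copies travel and merge onto coarser and coarser lattices.

\subsection{The itinerary of a letter}
Time takes values in $\Z_2$ and advances in steps of $1$. One letter is born at each time $n$. Put $\alpha_k=d_{k-2}$, let $i_k(n)\in[0,d_k)$ be the residue of $n$ modulo $d_k$, and define
$$
o_k(n)=(i_k(n)+1)d_k^4\,(1,1)+(\alpha_k,2\alpha_k),\qquad\Lambda_j=(2^j,2^j)+2^{j+1}\Z^2.
$$
At time $n$, a copy of the letter appears at each point of $\Lambda_{j_{k_0}}+o_{k_0}(n)$. For $k=k_0,k_0+1,\dots$ in turn, the copies then do the following, always moving at unit speed.
\begin{enumerate}
\item They wait on $\Lambda_{j_k}+o_k(n)$ until the first later time that is divisible by $d_k$.
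\item For each $j=j_k,\dots,j_{k+1}-1$, they pass from $\Lambda_j+o_k(n)$ to $\Lambda_{j+1}+o_k(n)$. To do so, they move right or left by $2^j$ and merge in pairs, and then move up or down by $2^j$ and merge in pairs.
\item They move right by the first coordinate of $o_{k+1}(n)-o_k(n)$.
\item They move up by its second coordinate, arriving on $\Lambda_{j_{k+1}}+o_{k+1}(n)$.
\end{enumerate}
One wait or one straight move of a copy is a {\em leg}. There are seven kinds of leg: four in (2), and one in each of (1), (3), and (4). Legs in (1)--(3) have class $k$, and legs in (4) have class $k+1$. We use one binary {\em track} for each kind of leg and each residue of the class modulo $6$. Every track has a velocity $\mathbf v$, which is zero or a unit vector. During a leg from time $t_0$ to time $t_1$, the copy is stored on the corresponding track at the times $t_0,\dots,t_1-1$. Unoccupied sites hold $0$.

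Identify $\CZ$ with the set of pairs $z=(\tau,w)\in\Z_2\times\{0,1\}^{\N}$. Here $\tau$ is the present time, and $w_m$, for $m\geq0$, is the letter born at time $\tau-m$. Then $z$ determines the contents of all tracks.

Replacing $n$ by $n+d_k$ leaves $o_l(n)$ unchanged for $l\leq k$. It therefore delays the start of every leg of class at most $k$ by exactly $d_k$, without changing its starting point. We refer to this as the {\em delay property}.

\begin{lemma}\label{lem:tracks}
The set of sites holding $1$ on a track of velocity $\mathbf v$ is $S(z)+\tau\mathbf v$, for a column or row family $S$.
\end{lemma}
\begin{proof}
Waits and vertical legs of class $k$ lie on columns of type $(k,j,i_k(n))$, with $a_k=\alpha_k$. Horizontal legs lie on rows of type $(k,j,i_k(n))$, with $a_k=2\alpha_k$. On the lines of one type, the contents have period $2^{j+2}$ and are computable from finitely many digits of $\tau$ and $w$.

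It remains to find $\varphi_{k,j,i}$ and $b_k$. For a wait, $y\equiv2\alpha_k\pmod{d_k}$. The legs in (2) and (3) start at times divisible by $d_k$. So at time $t$, the vertical ones satisfy $y\mp t\equiv2\alpha_k$ and the horizontal ones satisfy $x\mp t\equiv\alpha_k\pmod{d_k}$. For a leg of kind (4) and class $k$, the delay property shows that $y-t\bmod d_k$ depends only on the channel. The quantity $x+y-t$ is constant along this leg and the one before it, and is $3\alpha_{k-1}$ modulo $d_{k-1}$. Hence $y-t\equiv3\alpha_{k-1}-\alpha_k\pmod{d_{k-1}}$. The resulting pairs $(a_k,b_k)$ are
$$
(\alpha_k,2\alpha_k),\qquad(2\alpha_k,\alpha_k),\qquad(\alpha_k,3\alpha_{k-1}-\alpha_k),
$$
and all of them satisfy~\eqref{eq:offsets}.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Two different legs on the same track are never at the same site at the same time, even at their endpoints. The only exception is that a wait of class $k_0$ can end just as another begins with a birth.
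\end{lemma}
\begin{proof}
On a given track, the line of a leg determines its class, level, and channel. Legs on this line with different starting points occupy disjoint segments. Legs with the same starting point start at times that differ by a nonzero multiple of $d_k$, so moving legs never meet. Waits meet only if they last for time $d_k$, that is, if they start at a time divisible by $d_k$. For $k>k_0$, the previous proof shows that the starting time is $3\alpha_k-3\alpha_{k-1}\not\equiv0\pmod{d_{k-1}}$.
\end{proof}

\subsection{Marking the events}
An {\em event} is the start of a leg. It has one outgoing track. It has two incoming tracks if it is a merge, none if it is a birth, and one otherwise. These tracks are the {\em sort} of the event, except that births in different channels count as different sorts. There are finitely many sorts.

An event whose outgoing leg has class $k$ occurs on a column of some type $(k,j,i)$, with $a_k=\alpha_k$. The sort and the type determine the stage of the itinerary. So the sites of such events lie in one class of rows $y\equiv y_0\pmod{d_k}$. By the delay property, the events occur at these sites exactly at the times in one class $t\equiv t_0\pmod{d_k}$.

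For each sort we add two marker tracks. The first has velocity zero and marks the sites where events of that sort occur. The second has velocity $(0,1)$ and marks, on the columns of the same types, the sites with $y-\tau\equiv y_0-t_0\pmod{d_k}$. Thus an event occurs at a site at time $\tau$ if and only if both of its markers are present.

These tracks are also translates of column families. For the first we have $b_k=2\alpha_k$, except at the start of a leg of kind (4), where $b_k=2\alpha_{k-1}$. For the second, the translation is $(0,\tau)$. We have $b_k=3\alpha_{k-1}-\alpha_k$ at either end of a leg of kind (4), and $b_k=2\alpha_k$ otherwise. For a birth in channel $i$ we have $t_0=i$, and we use $b_k=2\alpha_k$ with the translation $(0,\tau-i)$. In all cases~\eqref{eq:offsets} holds.

\subsection{The example and its properties}
Apply Theorem~\ref{thm:criterion} to all the tracks. This gives a nonempty sofic shift
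$$
Y=\bigcup_{\tau,w,p}Y(\tau,w,p).
$$
In a point of $Y(\tau,w,p)$, each track is as described above, translated by $p$. The one exception is its {\em free site} $p+\tau\mathbf v$, where the bit is arbitrary. For the moving marker of a birth, the free site is $p+(0,\tau-i)$. A free site matters only if it lies in $\Z^2$.

For $b\in\{0,1\}$, define a map $T_b$ of the full shift by three steps, with additions taken modulo $2$.
\begin{enumerate}
\item Translate each track by its velocity.
\item Take the sorts other than births in a fixed order. Wherever both markers are present, add the first incoming track to the outgoing track, and then add the outgoing track to each incoming track.
\item Wherever both markers of a birth are present, add $b$ to the outgoing track.
\end{enumerate}
Each step is an invertible block code, and so $T_b$ is an automorphism of the full shift.

\begin{lemma}\label{lem:push}
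$T_b$ maps $Y(\tau,w,p)$ onto $Y(\tau+1,bw,p)$.
\end{lemma}
\begin{proof}
First suppose that all free bits are $0$. The translation advances every copy along its leg and updates the markers. By Lemma~\ref{lem:disjoint}, at an event other than a birth the outgoing track then holds $0$ and the incoming tracks hold the letter. Different such events at one site use different tracks. So the second step moves the letter to the outgoing track and clears the incoming ones. The third step writes the new letter on sites that are by then empty. This gives the point of $Y(\tau+1,bw,p)$ whose free bits are $0$.

In general, the translation carries free sites to free sites. They lie on the row or the column through $p$, and no event occurs on these lines. The free sites of markers lie on the column through $p$, which has no other markers. So the free bits can trigger an extra operation only at $p$ itself. For a sort other than a birth this requires $\tau+1=0$, and then $p$ is the free site of every track involved. For a birth, the operation changes a track of velocity zero at $p$, which is its free site. Hence $T_b$ maps $Y(\tau,w,p)$ into $Y(\tau+1,bw,p)$. These finite sets have the same size and $T_b$ is injective.
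\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:push}, $Y=T_0Y\cup T_1Y$. In a point of $T_bY$, infinitely many sites carry both markers of a birth, and the outgoing track holds $b$ at all but at most one of them. So the union is disjoint, and each piece is a subshift conjugate to $Y$.

Outside the rows and columns congruent to those of $p$ modulo $d_{k-3}$, a point of $Y$ contains only classes below $k$. There it agrees with one of finitely many periodic configurations. Thus $h_{\tp}(Y)\leq2\log|\A|/d_{k-3}$ for all large $k$, where $\A$ is the alphabet of $Y$, and the entropy is zero.

Finally, $Y$ has the partitions $\{T_0Y,T_1Y\}$ and $\{T_0Y,T_1T_0Y,T_1T_1Y\}$ into clopen, mutually conjugate subshifts. Any permutation of the pieces of either partition is realized by an automorphism. A characteristic measure would give $T_0Y$ both measure $1/2$ and measure $1/3$.
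\end{proof}

\begin{corollary}
Every countable group containing $\Z^2$ has a nonempty sofic shift with no characteristic measure. In particular, all nonempty sofic $\Z^d$-shifts have characteristic measures if and only if $d=1$.
\end{corollary}
\begin{proof}
Place an independent point of $Y$ on each coset of $\Z^2$. This shift is sofic, and $\Aut(Y)$ acts on it by automorphisms, coset by coset. A characteristic measure would project to one on $Y$. The case $d=1$ is in~\cite{CKP}.
\end{proof}

\section{An application}\label{sec:application}
Krieger~\cite{Krieger} showed that a sofic $\Z$-shift has a cover of finite type to which all of its automorphisms lift. Our example has a familiar group of automorphisms for which no cover works. Recall that Thompson's group $V$ consists of the homeomorphisms of $\{0,1\}^{\N}$ of the form $u_iw\mapsto v_iw$, where $(u_i)$ and $(v_i)$ are finite complete prefix codes of the same size~\cite{CFP}.

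\begin{corollary}
The group $V$ embeds in $\Aut(Y)$. There is no factor map $\pi\colon X\to Y$ from an SFT such that every element of this copy of $V$ lifts to a block code $X\to X$.
\end{corollary}
\begin{proof}
For a word $u=b_1\cdots b_m$, put $T_u=T_{b_1}\cdots T_{b_m}$. The sets $T_uY$ with $|u|=m$ partition $Y$, so $w$ is a continuous, shift invariant function on $Y$, and it takes every value. Let an element of $V$ act on $T_{u_i}Y$ by $T_{v_i}T_{u_i}^{-1}$. This does not change when the codes are refined, so it defines a homomorphism $V\to\Aut(Y)$. It induces the usual action on $w$ and is therefore injective.

Suppose all these automorphisms lift to $X$. For $a,b\in\{0,1\}$, choose an element of $V$ that replaces the prefix $ab$ by $b$, and let $\theta$ agree with its lift on the clopen invariant set $\pi^{-1}(T_{ab}Y)$. Then $\theta\colon X\to X$ is a block code that deletes the first letter of $w\circ\pi$. With $\delta=w_0\circ\pi$, this contradicts Theorem~\ref{thm:no-splitting}.
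\end{proof}

\end{document}
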